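# Heat asymptotics with spectral boundary conditions via the Dirichlet-to-Neumann operator

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We derive the heat trace coefficients $a_0,\dots,a_3$ for an operator of Dirac type with spectral boundary conditions from one trace formula on the boundary and one conformal variation. The computation recovers the formulas of Dowker, Gilkey, and Kirsten, and shows that their formula for $a_3$ lacks two terms involving first derivatives of the smearing function.

Subject Code: Primary 58J50.

&nbsp;

The notation is that of Gilkey and Kirsten [GK]. Throughout, $M$ is a compact Riemannian manifold of dimension $m\ge4$ whose boundary $Y=\partial M$ is smooth, and
$$P=\gamma_i\nabla_i+\psi:C^\infty(E_1)\to C^\infty(E_2)$$
is an operator of Dirac type between Hermitian bundles. The $\gamma_i$ act on $E_1\oplus E_2$ as skew-adjoint maps with $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. The connection $\nabla$ is unitary and compatible, that is, $\nabla\gamma=0$. Indices refer to an orthonormal frame in which $e_m$ is the inward normal, and $a,b$ run from $1$ to $n:=m-1$. Repeated indices are summed.

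On $Y$ put
$$\gamma_a^T:=\gamma_m^{-1}\gamma_a,\qquad \hat\psi:=\gamma_m^{-1}\psi,\qquad B:=\gamma_a^T\nabla_a+\hat\psi,\qquad A:=\tfrac12(B+B^*)+\Theta,$$
where $\Theta$ is a self-adjoint endomorphism. Let $\mathcal B$ be the non-negative spectral projection of $A$. The condition $\mathcal B(\varphi|_Y)=0$, which goes back to Atiyah, Patodi, and Singer [APS], defines a realization $P_{\mathcal B}$. Set $D:=P^*P$ and $D_{\mathcal B}:=P_{\mathcal B}^*P_{\mathcal B}$. For a smooth scalar function $F$, Grubb and Seeley [GS1] proved that
$$\operatorname{Tr}_{L^2}\{Fe^{-tD_{\mathcal B}}\}=\sum_{j\le3}a_j(F,D,\mathcal B)\,t^{(j-m)/2}+o(t^{(3-m)/2})\quad\text{as }t\downarrow0.\tag{a}$$
The coefficients $a_0,a_1,a_2$ were found in [DGK], and $a_3$ is the subject of [GK]. Both papers write the coefficient as a sum of invariants with unknown constants, thirty-one of them for $a_3$. The constants are then fixed by functorial identities and by examples, which in [GK] require Bessel function asymptotics on the ball and on the product of a disk with a closed manifold.

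We write ';' and ':' for covariant differentiation on $M$ and on $Y$. The second fundamental form is $L_{ab}$, with $L_{ab}=\delta_{ab}$ on the unit ball. The curvatures $\tau=R_{ijji}$ and $\rho_{mm}=R_{amma}$ are positive on the sphere. The endomorphism $E$ is defined by $D=-(\operatorname{Tr}\{{}^D\nabla^2\}+E)$. Finally,
$$\beta:=\frac{\Gamma(\frac m2)}{\Gamma(\frac12)\Gamma(\frac{m+1}2)}=\frac2\pi\int_0^{\pi/2}\sin^n\theta\,d\theta,\qquad\text{so that}\qquad\frac{n\beta}{n-1}=\frac2\pi\int_0^{\pi/2}\sin^{n-2}\theta\,d\theta<1 .$$

**Theorem 1.** *The coefficients in (a) are as follows.*

1. $a_0(F,D,\mathcal B)=(4\pi)^{-m/2}\int_M\operatorname{Tr}\{F\}$.

2. $a_1(F,D,\mathcal B)=(4\pi)^{-(m-1)/2}\,\frac14(\beta-1)\int_Y\operatorname{Tr}\{F\}$.

3. $a_2(F,D,\mathcal B)=(4\pi)^{-m/2}\int_M\frac16\operatorname{Tr}\{F(\tau+6E)\}$
$$+\,(4\pi)^{-m/2}\int_Y\operatorname{Tr}\Big\{\tfrac12(\hat\psi+\hat\psi^*)F+\tfrac13(1-\tfrac34\pi\beta)L_{aa}F-\tfrac{m-1}{2(m-2)}(1-\tfrac12\pi\beta)F_{;m}\Big\}.$$

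4. *With the constants in the table below,*
$$\begin{aligned}a_3(F,D,\mathcal B)=(4\pi)^{-(m-1)/2}\int_Y\operatorname{Tr}\Big\{&F\big[d_0(\hat\psi\hat\psi+\hat\psi^*\hat\psi^*)+d_2\hat\psi\hat\psi^*\\&\quad+d_3(\gamma_a^T\hat\psi\gamma_a^T\hat\psi+\gamma_a^T\hat\psi^*\gamma_a^T\hat\psi^*)+d_5\gamma_a^T\hat\psi\gamma_a^T\hat\psi^*\\&\quad+d_{12}\tau+d_{13}\rho_{mm}+d_{16}L_{ab}L_{ab}+d_{17}L_{aa}L_{bb}\\&\quad+e_0(\Theta\Theta+\tfrac1{m-1}\gamma_a^T\Theta\gamma_a^T\Theta)\big]+d_{20}L_{aa}F_{;m}+d_{21}F_{;mm}\\&+d_{18}\big[F_{;m}(\hat\psi+\hat\psi^*)-\tfrac{m-2}{m-1}F_{:a}\gamma_a^T(\hat\psi-\hat\psi^*)\big]\Big\}.\end{aligned}$$

| | |
|---|---|
| $d_0=\frac1{32}\big(1-\frac{\beta}{m-2}\big)$ | $d_2=\frac1{16}\big(5-2m+\frac{7-8m+2m^2}{m-2}\beta\big)$ |
| $d_3=\frac1{32(m-1)}\big(2m-3-\frac{2m^2-6m+5}{m-2}\beta\big)$ | $d_5=\frac1{16(m-1)}\big(1+\frac{3-2m}{m-2}\beta\big)$ |
| $d_{12}=-\frac1{48}\big(\frac{m-1}{m-2}\beta-1\big)$ | $d_{13}=\frac1{48}\big(1-\frac{4m-10}{m-2}\beta\big)$ |
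| $d_{16}=\frac1{48(m+1)}\big(\frac{17+5m}4+\frac{23-2m-4m^2}{m-2}\beta\big)$ | $d_{17}=\frac1{48(m^2-1)}\big(-\frac{17+7m^2}8+\frac{4m^3-11m^2+5m-1}{m-2}\beta\big)$ |
| $d_{20}=\frac1{8(m-3)}\big(\frac{5m-7}8-\frac{5m-9}3\beta\big)$ | $d_{21}=\frac{m-1}{16(m-3)}(2\beta-1)$ |
| $e_0=\frac{\beta}{8(m-2)}$ | $d_{18}=\frac{m-2-(m-1)\beta}{8(m-3)}$ |

Apart from the last line of assertion (4), this is Theorem 1 of [GK]. That line is absent from [GK], and $d_{18}>0$, so **assertion (4) as printed there is false in general**. The printed formula does hold if $dF=0$ at the points of $Y$, for instance if $F=1$. It also holds if $P$ is formally self-adjoint: taking the same connection on $E_1=E_2$ gives $\psi=\psi^*$, and both traces in the last line vanish.

In [GK], the vanishing of $d_{18}$ is inferred from self-adjoint examples, which cannot detect this constant. The vanishing of the $F_{:a}$ term is inferred from a list of invariants for matrix-valued $F$ that omits $\operatorname{Tr}\{F_{:a}\gamma_b^T\hat\psi\gamma_a^T\gamma_b^T\}$.

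The $F_{;m}$ term can also be seen by hand. On the flat cylinder $[0,1]\times\mathbb T^n$ take $\hat\psi=\kappa>0$ and $\Theta=0$. Let $F=x$ near $x=0$ and $F=0$ near $x=1$. The printed formula gives $a_3=0$, which is the Dirichlet value. However, up to exponentially small errors, an eigenvalue $-\nu<0$ of $A$ adds $e^{-\omega(x+\tilde x)}/(\omega+\nu)$ to the Dirichlet Green function of $D+s$, where $\omega^2=\nu^2+s$. It therefore adds $1/(4\omega^2(\omega+\nu))$ to the smeared trace. The numbers $\nu$ have asymptotic density proportional to $(\nu+\kappa)^{n-1}$, and the term linear in $\kappa$ contributes positively to $a_3$.

Our proof first treats $F=1$, by comparing $D_{\mathcal B}$ with the Dirichlet realization. The difference is a trace on $Y$. Cyclicity reduces it to heat traces on the closed manifold $Y$ and the integral of one principal symbol. A conformal change then produces every term involving $F$. No invariance theory or special-case calculation is needed.

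The tools are not new. Grubb [G3] reduced spectral boundary problems to the boundary by means of the Dirichlet-to-Neumann operator. The comparison of two boundary conditions through this operator is due to Forman [Fo] and to Burghelea, Friedlander, and Kappeler [BFK]; see [KL] for Robin conditions. Its Riccati equation is used as in Lee and Uhlmann [LU]. The error function term below is the one from the product case [APS, GS2]. Conformal variation comes from Branson and Gilkey [BG1]. It is used in [DGK, GK] with conformal factors that are trivial on $Y$, and we remove that restriction. Non-self-adjoint boundary potentials, which this requires, also appear in [GKP].

We abbreviate
$$N:=\operatorname{rank}E_1,\qquad\ell_1:=L_{aa}L_{bb},\qquad\ell_2:=L_{ab}L_{ab},\qquad q:=\frac{\ell_1+2\ell_2}{n(n+2)}.$$
The scalar curvature of $Y$ is $\tau_Y=\tau-2\rho_{mm}+\ell_1-\ell_2$.

We quote two classical expansions. An operator $\mathcal D$ of Laplace type on $Y$ with endomorphism $\mathcal E$ satisfies
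$$\operatorname{Tr}_{L^2}e^{-t\mathcal D}=(4\pi t)^{-n/2}\int_Y\operatorname{Tr}\{1+t(\mathcal E+\tfrac16\tau_Y)+O(t^2)\},\tag{b}$$
and this may be differentiated with respect to smooth parameters [Gi]. For the Dirichlet realization $D_{\rm Dir}$ one has [BG1]
$$\begin{aligned}a_0^{\rm Dir}(F)&=(4\pi)^{-m/2}\textstyle\int_M\operatorname{Tr}\{F\},\qquad a_1^{\rm Dir}(F)=-\tfrac14(4\pi)^{-n/2}\int_Y\operatorname{Tr}\{F\},\\a_2^{\rm Dir}(F)&=(4\pi)^{-m/2}\Big[\textstyle\int_M\operatorname{Tr}\{F(E+\tfrac16\tau)\}+\int_Y\operatorname{Tr}\{\tfrac13FL_{aa}-\tfrac12F_{;m}\}\Big],\\a_3^{\rm Dir}(1)&=-\tfrac1{384}(4\pi)^{-n/2}\textstyle\int_Y\operatorname{Tr}\{96E+16\tau-8\rho_{mm}+7\ell_1-10\ell_2\}.\end{aligned}\tag{c}$$

The first lemma collects the geometry of the collar. Let $x$ be the distance to $Y$, and let a prime denote $\partial_x$. Split $\hat\psi=H+K$ with $H^*=H$ and $K^*=-K$. Put
$$\mathcal Q:=\tfrac12\operatorname{Tr}\{(n-2)H^2-\gamma_a^TH\gamma_a^TH\},\qquad\langle X,Z\rangle:=\operatorname{Tr}\{X^*Z+\tfrac1n\gamma_a^TX^*\gamma_a^TZ\}.$$
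The pairing $\langle X,Z\rangle$ is purely imaginary when one argument is self-adjoint and the other is skew-adjoint. For $\xi\in T^*Y$, measured in the metric at level $x$, set
$$\sigma:=\sqrt{-1}\,\gamma^T(\xi),\qquad r:=|\xi|,\qquad\pi_\pm:=\tfrac12(1\pm\sigma/r).$$
The projections $\pi_\pm$ have rank $N/2$. We write $|Z|^2=\operatorname{Tr}\{Z^*Z\}$, and a bar denotes the mean over $r=1$ at $x=0$.

**Lemma 2.**

1. *On a collar, $P$ is unitarily equivalent to $\partial_x+S(x)$, where $S(x)$ is a self-adjoint differential operator on $L^2(E_1|_Y)$ with principal symbol $\sigma$. Moreover $A=S(0)+\Theta-\frac12L_{aa}$.*

2. *Let $z:=\pi_+\sigma'\pi_-$ and $\vartheta:=\pi_+\Theta\pi_-$, where $\Theta$ may be any endomorphism. Then*
$$\overline{r'^2}=q,\qquad\overline{r''}=\tfrac1n(3\ell_2+\rho_{mm})-q,\qquad\overline{|z|^2}=\tfrac N2\big(\tfrac{\ell_2}n-q\big)+\langle K,K\rangle,$$
$$\overline{|\vartheta|^2}=\tfrac14\langle\Theta,\Theta\rangle,\qquad\overline{\operatorname{Tr}\{\vartheta^*z\}}=-\tfrac12\langle\Theta,K\rangle.$$

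3. *The endomorphism of $S^2-\kappa S'$ at $x=0$ has the form $\mathcal E_0+\kappa\mathcal E_1+\kappa^2\mathcal E_2$, and on $Y$*
$$\operatorname{Tr}\mathcal E_0=\mathcal Q-\tfrac N4\tau_Y,\qquad\operatorname{Tr}E=\mathcal Q-\tfrac N4\tau+\tfrac n2\langle K,K\rangle+\operatorname{Tr}\mathcal E_1.$$

**Proof.** On each level hypersurface, $\nabla_a^T:=\nabla_a-\frac12L_{ab}\gamma_b^T$ is a unitary connection compatible with $\gamma^T$, and
$$\gamma_m^{-1}P=(\nabla_m+K)-\tfrac12L_{aa}+\gamma_a^T\nabla_a^T+H.$$
Trivialize along the normal geodesics by the unitary connection $\nabla_m+K$. Then multiply sections by $\mu^{1/2}$, where $\mu\,dy$ is the volume element at level $x$. Since $\mu'/\mu=-L_{aa}$, assertion (1) follows with $S=\mu^{1/2}(\gamma_a^T\nabla_a^T+H)\mu^{-1/2}$.

In a frame parallel along the normal geodesics, $\xi_a'=L_{ab}\xi_b$ and $L_{ab}'=L_{ac}L_{cb}+R_{ammb}$. Hence
$$rr'=L_{ab}\xi_a\xi_b,\qquad(rr')'=3|L\xi|^2+R_{ammb}\xi_a\xi_b,\qquad\sigma'=\sqrt{-1}\,\gamma^T(L\xi)+[K,\sigma].$$
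The second and fourth moments of the sphere give $\overline{r'^2}$ and $\overline{r''}$. For $r=1$ we have $z=z_L-2\pi_+K\pi_-$, where $z_L:=\sqrt{-1}\,\pi_+\gamma^T(L\xi)\pi_-$ satisfies $|z_L|^2=\frac N2(|L\xi|^2-r'^2)$. We also have
$$4\operatorname{Tr}\{\pi_-X^*\pi_+Z\}=\operatorname{Tr}\{X^*Z-\sigma X^*\sigma Z+X^*[\sigma,Z]\}.$$
If $X$ and $Z$ do not depend on $\xi$, the mean of the right side is $\langle X,Z\rangle$. If instead $Z=\gamma^T(L\xi)$, the mean is zero, since the first two terms are odd in $\xi$ and $L_{ab}[\gamma_a^T,\gamma_b^T]=0$. This proves (2).

For (3), recall that $-(\nabla_a\nabla_a+C_a\nabla_a+V)$ has endomorphism $V-\frac12C_{a:a}-\frac14C_aC_a$. For $S^2$, the Lichnerowicz formula gives
$$C_a=-(\gamma_a^TH+H\gamma_a^T),\qquad V=-\tfrac14\tau_Y-\tfrac12\gamma_a^T\gamma_b^T\mathcal W_{ab}-\gamma_a^TH_{:a}-H^2.$$
The twisting curvature $\mathcal W_{ab}$ is skew in $a,b$ and commutes with $\gamma^T$, so its term is traceless. The terms in $H_{:a}$ cancel in the trace, and what remains is the stated value of $\operatorname{Tr}\mathcal E_0$ (compare [BG2]).

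Subtracting $\kappa S'$ adds $\kappa$ times the leading coefficients of $S'$ to $C_a$. Thus $\mathcal E_2=\frac n4\overline{\sigma'^2}$, and
$$\operatorname{Tr}\mathcal E_2=\tfrac n4\big(Nq+2\overline{|z|^2}\big)=\tfrac N4\ell_2+\tfrac n2\langle K,K\rangle.$$
Finally, $D$ corresponds to $-\partial_x^2+S^2-S'$. Undoing the conjugation by $\mu^{1/2}$ gives $E=\mathcal E_0+\mathcal E_1+\mathcal E_2+(\mu^{1/2})''$ on $Y$, where $(\mu^{1/2})''=\frac14\ell_1-\frac12(\ell_2+\rho_{mm})$. Substituting for $\tau_Y$ completes the proof. ∎

Conformal changes require a slightly larger class of boundary conditions. Call an orthogonal projection $\Pi$ on $L^2(E_1|_Y)$ *admissible with potential $\Theta$* if

- $\Pi$ is a classical pseudodifferential operator with principal symbol $\pi_-$, and
- the order zero operator $-(1-\Pi)S\Pi$ has principal symbol $\vartheta=\pi_+\Theta\pi_-$.

Here $\Theta$ need not be self-adjoint. By Lemma 2 (1), $1-\mathcal B$ is admissible with the given $\Theta$. Let $P_\Pi$ act on the $H^1$ sections whose boundary values lie in the range of $\Pi$, and put $D_\Pi:=P_\Pi^*P_\Pi$. This boundary problem is well posed [G2], so
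$$\|\varphi\|_{H^1}\le C(\|P\varphi\|+\|\varphi\|)\quad\text{on the domain of }P_\Pi.\tag{d}$$

Let $s\ge1$, let a dot denote $\partial_s$, and set
$$\Omega:=(S^2+s)^{1/2},\qquad\Xi:=\Omega+|S|,\qquad\omega:=(r^2+s)^{1/2},\qquad\lambda:=\omega+r.$$
Let $\mathcal N(x)$ be the Dirichlet-to-Neumann operator of $D+s$ on the region at distance at least $x$ from $Y$. Thus solutions of $(D+s)\varphi=0$ satisfy $\varphi'=-\mathcal N\varphi$ in the trivialization of Lemma 2. Both $\Omega$ and $\mathcal N$ are classical pseudodifferential operators with parameter $\sqrt s$, of order one and with principal symbol $\omega$. They depend smoothly on $x$ and on the coefficients of the problem, and each $\partial_s$ lowers their order by two; see [G1] and [G3, Lemma 2.3].

To include $\Pi$ and $|S|$, let $\Psi^d_j$ be the class of families whose local symbols $p$ satisfy
$$|\partial_s^l\partial_y^{\alpha}\partial_\xi^{\nu}p|\le C(1+|\xi|)^{-j-|\nu|}\omega^{d-2l}.$$
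We also require an expansion in terms that are homogeneous in $(\xi,\sqrt s)$ for $|\xi|\ge1$, of degrees $d-j,\,d-j-1,\dots$, with successive remainders obeying these estimates for $j+1,\,j+2,\dots$. The ordinary composition formula applies uniformly in $s$. We have
$$\Psi^d_j\Psi^{d'}_{j'}\subset\Psi^{d+d'}_{j+j'},\qquad\Psi^{d-1}_j\subset\Psi^d_{j+1}.$$
The operators $\Omega,\mathcal N,S,|S|$ lie in $\Psi^1_0$. An $s$-independent classical operator of order $-j\le0$ lies in $\Psi^0_j$.

For $Z\in\Psi^{-2}_0$ and a function $h(t)$, define
$$\mathcal T(Z):=\operatorname{Tr}_{L^2}\{(-\partial_s)^mZ\},\qquad\mathcal L(h):=\int_0^\infty t^me^{-st}h(t)\,dt.$$
By Leibniz's rule, $\mathcal T$ vanishes on commutators. We compute $\mathcal T(Z)$ by integrating the symbol. For $j\le2<n$, the homogeneous term of degree $-2-j$ is integrable at $\xi=0$. Its integral over all $\xi$ is a multiple $C_js^{(n-j)/2-1-m}$, and the region $|\xi|\le1$ causes an error $O(s^{-1-m})$. The remainder lies in $\Psi^{-2}_3$. Hence
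$$\mathcal T(Z)=\sum_{j\le2}C_js^{(n-j)/2-1-m}+O\big(s^{(n-3)/2-1-m}\log s\big).\tag{e}$$
Write $Z\simeq h$ if $\mathcal T(Z)-\mathcal L(h)=o(s^{n/2-2-m})$. Elements of $\Psi^{-2}_3$ are negligible in this sense, and so are terms $o(t^{(3-m)/2})$ in $h$.

**Lemma 3.** *Let $\Pi$ be admissible, and let $\Lambda:=\mathcal N-S$ at $x=0$.*

1. *The operator $\Pi\Lambda\Pi$ has an inverse $G$ on the range of $\Pi$. Extended by zero, $G$ lies in $\Psi^{-1}_0$, as does $\Xi^{-1}$.*

2. $\mathcal L(\operatorname{Tr}_{L^2}e^{-tD_\Pi}-\operatorname{Tr}_{L^2}e^{-tD_{\rm Dir}})=\mathcal T(\dot\Lambda G)$.

3. *The operator $\Delta:=\mathcal N-\Omega\in\Psi^0_0$ satisfies $\Omega\Delta+\Delta\Omega=\Omega'-S'+\Delta'-\Delta^2$. Its principal symbol is $\zeta=(\omega'-\sigma')/(2\omega)$.*

**Proof.** Let $U\chi$ solve $(D+s)\varphi=0$ with boundary value $\chi$. Green's formula gives
$$(\Lambda\chi,\chi)=\|PU\chi\|^2+s\|U\chi\|^2.\tag{f}$$
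By (d) and the inequality $\|\varphi|_Y\|^2\le C\|\varphi\|_{H^1}\|\varphi\|$, this is at least $c\sqrt s\,\|\chi\|^2$ on the range of $\Pi$.

Let $Z$ be either $\Xi$ or $\Pi\Lambda\Pi+(1-\Pi)\Omega(1-\Pi)$. Then $Z\ge c\sqrt s$, and the principal symbol of $Z$ is at least $\omega$. The usual recursion gives $Z^-\in\Psi^{-1}_0$ with $ZZ^-=1-R$ and $Z^-Z=1-R_1$, where $R,R_1\in\bigcap_j\Psi^0_j$. In the identity
$$Z^{-1}=Z^-+Z^-R+R_1Z^{-1}R,$$
the last term has a smooth kernel whose $l$-th $s$-derivative is $O(s^{-1/2-l})$. This proves (1).

With respect to the form $\|P\varphi\|^2+s\|\varphi\|^2$, the domain of $P_\Pi$ is the orthogonal sum of $H^1_0$ and the sections $U\Pi\chi$. Together with (f), this gives Krein's formula
$$(D_\Pi+s)^{-1}-(D_{\rm Dir}+s)^{-1}=UGU^*.$$
Since $\dot U=-(D_{\rm Dir}+s)^{-1}U$ takes values in $H^1_0$, differentiating (f) gives $\dot\Lambda=U^*U$. Apply $(-\partial_s)^m$ to Krein's formula. Each resulting term gains $2m$ derivatives and is of trace class, so we may cycle the factors. This proves (2).

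Differentiating $\varphi'=-\mathcal N\varphi$ gives $\mathcal N^2-\mathcal N'=\Omega^2-S'$, which is the identity in (3). Its principal part determines $\zeta$. ∎

By Lemma 3 (2), (c), and (e), there are unique numbers $a_j(\Pi)$ such that $\mathcal L(\operatorname{Tr}_{L^2}e^{-tD_\Pi})$ agrees with $\mathcal L(\sum_{j\le3}a_j(\Pi)t^{(j-m)/2})$ up to $o(s^{n/2-2-m})$. By (a), $a_j(1-\mathcal B)=a_j(1,D,\mathcal B)$.

The next lemma contains the whole computation. All operators are taken at $x=0$. Let $\Pi_0$ be the negative spectral projection of $S$, and put
$$h(t):=\tfrac12\operatorname{Tr}_{L^2}\big\{\Pi_0\operatorname{erfc}(\sqrt t\,|S|)+t\,\Pi_0e^{-tS^2}S'\big\}.$$

**Lemma 4.**

1. *If $\Pi$ is admissible with potential $\Theta$, then $\dot\Lambda G\simeq h(t)+t(4\pi t)^{-n/2}\int_Y\mathcal C$, where*
$$\begin{aligned}\mathcal C={}&N\Big\{\tfrac{n(5n+11)}{48}\beta q-\tfrac\beta8(3\ell_2+\rho_{mm})+\tfrac{1+(n-1)\beta}{16}\big(\tfrac{\ell_2}n-q\big)\Big\}\\&+\tfrac{1+(n-1)\beta}8\langle K,K\rangle+\tfrac\beta{8(n-1)}\langle\Theta,\Theta\rangle+\tfrac\beta4\operatorname{Re}\langle\Theta,K\rangle.\end{aligned}$$

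2. *Up to $o(t^{1-n/2})$,*
$$h(t)=(4\pi t)^{-n/2}\int_Y\Big\{\tfrac{N\beta}4+\sqrt{\tfrac t{4\pi}}\operatorname{Tr}\big\{H-\tfrac{\pi\beta}4L_{aa}\big\}+\tfrac t4\Big[\tfrac{n\beta}{n-1}\big(\mathcal Q-\tfrac N{12}\tau_Y\big)+\operatorname{Tr}\mathcal E_1\Big]\Big\}.$$

3. *Let $F$ be real and $\Pi=1-\mathcal B$. Put $g_\varepsilon:=e^{2\varepsilon F}g$ and $P_\varepsilon:=e^{-m\varepsilon F/2}Pe^{(m-2)\varepsilon F/2}$, with domain $e^{(2-m)\varepsilon F/2}\operatorname{Dom}P_{\mathcal B}$. This domain is defined by an admissible projection $\Pi_\varepsilon$, and*
$$H_\varepsilon=e^{-\varepsilon F}(H-\tfrac\varepsilon2F_{;m}),\quad K_\varepsilon=e^{-\varepsilon F}(K-\tfrac\varepsilon2F_{:a}\gamma_a^T),\quad\Theta_\varepsilon=e^{-\varepsilon F}(\Theta-\tfrac\varepsilon2F_{:a}\gamma_a^T).$$

4. *Let $\delta:=\partial_\varepsilon|_{\varepsilon=0}$. For $j\le3$, $\ \delta a_j(\Pi_\varepsilon)=(m-j)\,a_j(F,D,\mathcal B)$, and the same identity holds for Dirichlet conditions.*

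**Remark.** Theorem 1 follows by substitution. We may assume that $F$ is real. Let $c_j:=a_j(\Pi)-a_j^{\rm Dir}(1)$. Lemma 3 (2) and assertions (1) and (2) give
$$c_0=0,\qquad c_1=(4\pi)^{-n/2}\int_Y\tfrac{N\beta}4,\qquad c_2=(4\pi)^{-m/2}\int_Y\operatorname{Tr}\{H-\tfrac{\pi\beta}4L_{aa}\}.$$
They also give $c_3$, to which we add $a_3^{\rm Dir}(1)$ from (c) and Lemma 2 (3). The terms in $\mathcal E_1$ cancel. With $\alpha:=\frac{n\beta}{n-1}-1$ we obtain
$$a_3(\Pi)=(4\pi)^{-n/2}\int_Y\Big\{\tfrac\alpha4\mathcal Q+\tfrac{(n-1)(\beta-1)}8\langle K,K\rangle+\tfrac\beta{8(n-1)}\langle\Theta,\Theta\rangle+\tfrac\beta4\operatorname{Re}\langle\Theta,K\rangle+N\mathcal G\Big\},\tag{g}$$
where
$$\mathcal G=\tfrac{\tau+\rho_{mm}}{48}-\tfrac{7\ell_1-10\ell_2}{384}-\tfrac{n\beta}{48(n-1)}\tau_Y+\tfrac{n(5n+11)}{48}\beta q-\tfrac\beta8(3\ell_2+\rho_{mm})+\tfrac{1+(n-1)\beta}{16}\big(\tfrac{\ell_2}n-q\big).$$
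Inserting the values of $\tau_Y$ and $q$ gives $\mathcal G=d_{12}\tau+d_{13}\rho_{mm}+d_{16}\ell_2+d_{17}\ell_1$. The table also shows that
$$2d_0+d_2=\tfrac{n-2}8\alpha,\qquad2d_3+d_5=-\tfrac\alpha8,\qquad2d_0-d_2=n(2d_3-d_5)=\tfrac{n-1}8(1-\beta).$$
Hence the first two terms of (g) are the terms of Theorem 1 with coefficients $d_0,d_2,d_3,d_5$. When $\Theta$ is self-adjoint, the third term is the $e_0$ term and the fourth vanishes. This proves Theorem 1 for $F=1$.

For general $F$ we use assertions (3) and (4). The volume element of $Y$ scales by $e^{n\varepsilon F}$, and the integrand for index $j$ scales by $e^{-(j-1)\varepsilon F}$. In the variation, these scalings contribute $(m-j)F$ times the original integrand. The remaining variations are
$$\delta H=-\tfrac12F_{;m},\qquad\delta K=\delta\Theta=-\tfrac12F_{:a}\gamma_a^T,\qquad\delta L_{ab}=-F_{;m}\delta_{ab},$$
$$\delta\tau=-2nF_{;ii},\qquad\delta\rho_{mm}=-(n-1)F_{;mm}-F_{;ii}.$$
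Here $F_{;ii}=F_{;mm}-L_{aa}F_{;m}+F_{:aa}$, and the last term integrates to zero.

The integrand of $c_2$ acquires the term $N(\frac14n\pi\beta-\frac12)F_{;m}$. Dividing $\delta c_j$ by $m-j$ and adding (c) gives Theorem 1 (1)–(3).

In (g), the identity $\gamma_b^T\gamma_a^T\gamma_b^T=(n-2)\gamma_a^T$ gives $\langle\gamma_a^T,K\rangle=-\frac{2(n-1)}n\operatorname{Tr}\{\gamma_a^TK\}$, while $\operatorname{Re}\langle\gamma_a^T,\Theta\rangle=0$. The remaining variations of the terms of (g) are therefore as follows.

| term of (g) | variation |
|---|---|
| $\frac\alpha4\mathcal Q$ | $-\frac{(n-1)\alpha}4F_{;m}\operatorname{Tr}H$ |
| the three terms in $K$ and $\Theta$ | $\frac{(n-1)^2\alpha}{4n}F_{:a}\operatorname{Tr}\{\gamma_a^TK\}$ |
| $\mathcal G$ | $-n(2d_{12}+d_{13})F_{;mm}+(2nd_{12}+d_{13}-2d_{16}-2nd_{17})L_{aa}F_{;m}$ |

Since $d_{16}+nd_{17}=\frac{10-7n}{384}+\frac{4n-7}{48}\beta$, the last entry equals
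$$\tfrac n{16}(2\beta-1)F_{;mm}+\big(\tfrac{5n-2}{64}-\tfrac{5n-4}{24}\beta\big)L_{aa}F_{;m}.$$
After division by $m-3$, the first two entries give the $d_{18}$ line and the third gives $d_{21}$ and $d_{20}$. This is Theorem 1 (4). It remains to prove Lemma 4.

**Proof of (1).** We first move to the range of $\Pi_0$, on which $\Omega-S=\Xi$. Write
$$J:=\Pi\Pi_0=\Pi_0+T+T_1,\qquad T:=(1-\Pi_0)\Pi\Pi_0,\qquad T_1:=-\Pi_0(\Pi-\Pi_0)^2\Pi_0.$$
The operators $T$ and $T_1$ have orders $-1$ and $-2$. Modulo order $-1$,
$$(1-\Pi)S\Pi=(1-\Pi_0)S(\Pi-\Pi_0)-(\Pi-\Pi_0)S\Pi_0.$$
Compressing the principal symbols between $\pi_+$ and $\pi_-$ shows that $T$ has principal symbol $-\vartheta/(2r)$.

Since $J$ differs from both projections by operators of order $-1$, it has a parametrix $J^-$ between their ranges. Modulo $\bigcap_j\Psi^{-1}_j$, the inverse of $\tilde\Lambda:=J^*\Lambda J$ on the range of $\Pi_0$ is $\tilde G:=J^-G(J^-)^*$. As $J$ does not depend on $s$, cyclicity lets us replace $\dot\Lambda G$ by $\dot{\tilde\Lambda}\tilde G$.

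Write $\tilde\Lambda=\Xi(\Pi_0+X)$. Using $\Lambda=\Omega-S+\Delta$, and the fact that $\Xi$ has scalar principal symbol, we find
$$X=\Xi^{-1}\big\{\Pi_0\Delta\Pi_0+T^*(\Omega-S)T+T^*\Delta\Pi_0+\Pi_0\Delta T\big\}+2T_1\quad\text{mod }\Psi^0_3.$$
The first term lies in $\Psi^0_1$ and the others lie in $\Psi^0_2$. Hence $\tilde G=(\Pi_0-X+X^2)\Xi^{-1}$ modulo $\Psi^{-1}_3$. Modulo commutators and $\Psi^{-2}_3$, it follows that
$$\dot{\tilde\Lambda}\tilde G=W+\partial_s(X-\tfrac12X^2),\qquad W:=\Pi_0\dot\Xi\,\Xi^{-1}=\Pi_0(2\Omega\Xi)^{-1}.$$

Only the first term of $X$ involves more than a principal symbol, and cyclicity disposes of it. Let $\equiv$ denote equality modulo commutators. The operator $W$ commutes with $S$ and $\Omega$. Differentiating $\Omega^2=S^2+s$ in $x$ therefore gives $W\Omega'\equiv W\Omega^{-1}SS'$. By Lemma 3 (3),
$$\Xi^{-1}\Pi_0\Delta\Pi_0\equiv W(\Omega\Delta+\Delta\Omega)\equiv-\tfrac12\Pi_0\Omega^{-2}S'+W(\Delta'-\Delta^2).$$
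We have the elementary Laplace transforms
$$\frac1{\omega\lambda}=\int_0^\infty e^{-st}\operatorname{erfc}(r\sqrt t)\,dt,\qquad\frac1{\omega^{2k}}=\frac1{\Gamma(k)}\int_0^\infty e^{-st}t^{k-1}e^{-tr^2}dt.\tag{h}$$
Applied to the eigenvalues of $|S|$, they show that $W+\frac12\Pi_0\Omega^{-4}S'\simeq h$.

Terms independent of $s$ are killed by $\partial_s$, so we may drop $2T_1$ and subtract $T^*T$. What is left is $\dot X_2$, where $X_2\in\Psi^0_2$ is
$$X_2=W(\Delta'-\Delta^2)-\tfrac12(\Xi^{-1}\Pi_0\Delta\Pi_0)^2+\Xi^{-1}\big\{T^*(\Omega-S)T+T^*\Delta\Pi_0+\Pi_0\Delta T\big\}-T^*T.$$
By (e), only the trace $x_2$ of its principal symbol matters.

Put $p:=r'/(2\omega^2)$. Then
$$\pi_-\zeta\pi_-=\lambda p\,\pi_-,\qquad\pi_+\zeta\pi_-=-\frac z{2\omega},\qquad\pi_-'=-\frac{z+z^*}{2r},\qquad\lambda'=2\omega\lambda p.$$
Consequently
$$\operatorname{Tr}\{\pi_-\zeta'\}=\frac N2(\lambda p)'-\frac{|z|^2}{2r\omega},\qquad\operatorname{Tr}\{\pi_-\zeta^2\}=\frac N2\lambda^2p^2+\frac{|z|^2}{4\omega^2}.$$
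Using also $(\omega-r)/\lambda-1=-2r/\lambda$, we obtain
$$x_2=\frac N2\cdot\frac{p'-rp^2}{2\omega}-\frac{(2\omega+r)|z|^2}{8r\omega^3\lambda}-\frac{|\vartheta|^2}{2r\lambda}+\frac{\operatorname{Re}\operatorname{Tr}\{\vartheta^*z\}}{2r\omega\lambda}.$$
Set $u:=r/\omega$, and evaluate $r',r'',z,\vartheta$ at $\xi/r$. The formula becomes
$$\omega^2x_2=\tfrac N{16}(2ur''-5u^3r'^2)-\tfrac18\Big(1+u-\frac1{1+u}\Big)|z|^2-\tfrac12\Big(\frac1u-\frac1{1+u}\Big)|\vartheta|^2+\frac{\operatorname{Re}\operatorname{Tr}\{\vartheta^*z\}}{2(1+u)}.$$

For each function $f(u)$ occurring here, (h) expresses $\partial_s(\omega^{-2}f)$ as a Laplace transform. For $f=u^l$ it is the transform of $-t^{1+l/2}r^le^{-tr^2}/\Gamma(1+\frac l2)$. For $f=(1+u)^{-1}$ it is the transform of $-t\operatorname{erfc}(r\sqrt t)$. Integrate these against $(2\pi)^{-n}d\xi$, using Craig's formula
$$\operatorname{erfc}(r\sqrt t)=\frac2\pi\int_0^{\pi/2}e^{-tr^2/\sin^2\theta}\,d\theta\tag{i}$$
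in the second case. The result is $-t(4\pi t)^{-n/2}I(f)$, where $I(u^l)=\Gamma(\frac{n+l}2)/\big(\Gamma(\frac n2)\Gamma(1+\frac l2)\big)$ and $I((1+u)^{-1})=\beta$. The values we need are:

| $f$ | $1$ | $u$ | $u^3$ | $u^{-1}$ | $(1+u)^{-1}$ |
|---|---|---|---|---|---|
| $I(f)$ | $1$ | $n\beta$ | $\frac{n(n+1)}3\beta$ | $\frac n{n-1}\beta$ | $\beta$ |

Thus $\dot X_2\simeq t(4\pi t)^{-n/2}\int_Y\mathcal C$, with
$$\mathcal C=Nn\beta\Big(\tfrac{5(n+1)}{48}\overline{r'^2}-\tfrac18\overline{r''}\Big)+\tfrac{1+(n-1)\beta}8\overline{|z|^2}+\tfrac\beta{2(n-1)}\overline{|\vartheta|^2}-\tfrac\beta2\operatorname{Re}\overline{\operatorname{Tr}\{\vartheta^*z\}}.$$
Lemma 2 (2) puts this in the stated form. ∎

**Proof of (2).** Apply (b) and Lemma 2 (3) to $S^2$. Then differentiate (b) along the families $(S+\kappa)^2$, $S^2-\kappa S'$, and $S(x)^2$. The shift $H\mapsto H+\kappa$ changes $\mathcal Q$ at the rate $2(n-1)\operatorname{Tr}H$, so we obtain
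$$\begin{aligned}\operatorname{Tr}_{L^2}\{e^{-tS^2}\}&=(4\pi t)^{-n/2}\textstyle\int_Y\{N+t(\mathcal Q-\frac N{12}\tau_Y)+O(t^2)\},\\\operatorname{Tr}_{L^2}\{Se^{-tS^2}\}&=(4\pi t)^{-n/2}\textstyle\int_Y\{(1-n)\operatorname{Tr}H+O(t)\},\\\operatorname{Tr}_{L^2}\{e^{-tS^2}S'\}&=(4\pi t)^{-n/2}\textstyle\int_Y\{\operatorname{Tr}\mathcal E_1+O(t)\},\\\operatorname{Tr}_{L^2}\{Se^{-tS^2}S'\}&=(4\pi t)^{-n/2}\textstyle\int_Y\{\frac N{2t}L_{aa}+O(1)\}.\end{aligned}$$
Replacing $\Pi_0$ by $\frac12(1-\operatorname{sgn}S)$ changes $h$ by $O(1)$ and splits it into four terms. We evaluate them from the four expansions, in order, using (i) and the identities
$$\operatorname{sgn}(S)\operatorname{erfc}(\sqrt t\,|S|)=\int_t^\infty\frac{Se^{-vS^2}}{\sqrt{\pi v}}\,dv,\qquad\operatorname{sgn}(S)\,e^{-tS^2}=\int_0^\infty\frac{Se^{-(t+v)S^2}}{\sqrt{\pi v}}\,dv.$$

| term of $h$ | its integrand over $Y$, divided by $(4\pi t)^{-n/2}$ |
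|---|---|
| $\frac14\operatorname{Tr}_{L^2}\{\operatorname{erfc}(\sqrt t\,\lvert S\rvert)\}$ | $\frac{N\beta}4+\frac t4\cdot\frac{n\beta}{n-1}(\mathcal Q-\frac N{12}\tau_Y)$ |
| $-\frac14\operatorname{Tr}_{L^2}\{\operatorname{sgn}(S)\operatorname{erfc}(\sqrt t\,\lvert S\rvert)\}$ | $\sqrt{t/4\pi}\,\operatorname{Tr}H$ |
| $\frac t4\operatorname{Tr}_{L^2}\{e^{-tS^2}S'\}$ | $\frac t4\operatorname{Tr}\mathcal E_1$ |
| $-\frac t4\operatorname{Tr}_{L^2}\{\operatorname{sgn}(S)e^{-tS^2}S'\}$ | $-\frac18\sqrt{\pi t}\,\beta NL_{aa}$ |

The last row uses $\int_0^\infty v^{-1/2}(1+v)^{-1-n/2}dv=\pi\beta$. The remainder in the first expansion is $O(1+t^{(3-n)/2})$ for all $t>0$, and the second and fourth traces decay exponentially as $t\to\infty$. Hence all the errors are $O(t^{(3-n)/2}|\log t|)$ as $t\downarrow0$. Adding the four rows proves (2). ∎

**Proof of (3).** Keep the fiber metrics fixed. A compatible unitary connection for $g_\varepsilon$ is
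$$\nabla^\varepsilon_V:=\nabla_V-\tfrac\varepsilon2\{\gamma(V)\gamma(dF)+V(F)\}.$$
Its Dirac operator is $e^{-\varepsilon F}\{\gamma_i\nabla_i+\frac{m-1}2\varepsilon\gamma(dF)\}$. Since $P_\varepsilon=e^{-\varepsilon F}\{P+\frac{m-2}2\varepsilon\gamma(dF)\}$, we get $\psi_\varepsilon=e^{-\varepsilon F}\{\psi-\frac\varepsilon2\gamma(dF)\}$. This gives $H_\varepsilon$ and $K_\varepsilon$.

Because $L_{ab}$ becomes $e^{-\varepsilon F}(L_{ab}-\varepsilon F_{;m}\delta_{ab})$, the connection $\nabla^T$ changes by the same rule in dimension $n$. Identify $L^2(Y,g_\varepsilon)$ with $L^2(Y,g)$ by multiplication by $e^{n\varepsilon F/2}$, and put $w:=e^{\varepsilon F/2}$. Then
$$S_\varepsilon=w^{-1}(S-\tfrac\varepsilon2F_{;m})w^{-1},$$
and the allowed boundary values form the space $w\operatorname{ran}\Pi$. The orthogonal projection on this space is
$$\Pi_\varepsilon=w\Pi(\Pi w^2\Pi+1-\Pi)^{-1}\Pi w.$$
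It is classical and has principal symbol $\pi_-$.

We have $\Pi_\varepsilon w\Pi=w\Pi$ and $(1-\Pi)w^{-1}\Pi_\varepsilon=0$. So $(1-\Pi_\varepsilon)S_\varepsilon\Pi_\varepsilon$ has the same order zero symbol as $(1-\Pi)w^{-1}S_\varepsilon w\Pi$. With $f:=e^{-\varepsilon F}$, the latter operator equals, modulo order $-1$,
$$(1-\Pi)fS\Pi=(1-\Pi)f(1-\Pi)S\Pi+[1-\Pi,f]\,\Pi S\Pi.$$
The first term has symbol $-f\vartheta$. The second has symbol
$$(-\sqrt{-1}\,f_{:a}\,\partial_{\xi_a}\pi_+)(-r\pi_-)=-\tfrac12f_{:a}\pi_+\gamma_a^T\pi_-.$$
Hence $\Pi_\varepsilon$ is admissible with potential $f\Theta+\frac12f_{:a}\gamma_a^T=\Theta_\varepsilon$. ∎

**Proof of (4).** Multiplication by $e^{(m-2)\varepsilon F/2}$ identifies the deformed problem with the fixed form $\|P\varphi\|^2$, on the fixed domain of $P_{\mathcal B}$, in the Hilbert space $L^2(e^{2\varepsilon F}d\mathrm{vol}_g)$. The associated operator is $e^{-2\varepsilon F}D_{\mathcal B}$. By Duhamel's formula,
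$$\delta\operatorname{Tr}_{L^2}\{e^{-te^{-2\varepsilon F}D_{\mathcal B}}\}=-2t\,\partial_t\operatorname{Tr}_{L^2}\{Fe^{-tD_{\mathcal B}}\}.$$
Apply $\mathcal L$, integrate by parts, and use (a). On the right side, the coefficient of $\mathcal L(t^{(j-m)/2})$ is $(m-j)a_j(F,D,\mathcal B)$.

It remains to see that the expansion on the left may be differentiated termwise. For Dirichlet conditions this, and hence the asserted identity, is classical [BG1]. The proof of Lemma 3 applies in the weighted space, and shows that the difference of the two transformed traces is $\mathcal T(\dot\Lambda_\varepsilon G_\varepsilon)$. Here $\Lambda_\varepsilon$ is formed from $D+se^{2\varepsilon F}$, and $G_\varepsilon$ inverts $\Pi\Lambda_\varepsilon\Pi$ for the fixed projection $\Pi$. The family $\Lambda_\varepsilon$ is smooth in $\varepsilon$ with values in $\Psi^1_0$, and $\partial_\varepsilon G_\varepsilon=-G_\varepsilon(\partial_\varepsilon\Lambda_\varepsilon)G_\varepsilon$. Therefore (e) holds for $\dot\Lambda_\varepsilon G_\varepsilon$ and may be differentiated in $\varepsilon$. This proves Lemma 4, and with it Theorem 1. ∎
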